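\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local Morrey spaces and Muckenhoupt weights]
{Operators on weighted local Morrey spaces through classical Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Duoandikoetxea and Rosenthal describing the weighted local Morrey spaces on which the Riesz transforms, and then all Calder\'on-Zygmund operators, are bounded. Under their condition the Morrey norm is equivalent to a supremum of weighted Lebesgue norms whose weights are uniformly in $A_p$, so that the classical inequalities apply directly. The method covers the weak-type endpoint, the fractional integral and the fractional maximal operator. For $p>1$ it also identifies the condition with the $A_p$ condition for one explicit weight.
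\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $1\le p<\infty$, let $w$ be a weight on $\rn$ (nonnegative, locally integrable, and not zero almost everywhere), and let $\varphi:(0,\infty)\to(0,\infty)$. A measurable function $f$ belongs to the weighted local Morrey space $\LM^p(\varphi,w)$ when
\begin{equation}\label{normdef}
\|f\|_{\LM^p(\varphi,w)}:=\sup_{r>0}\left(\frac1{\varphi(r)}\int_{B(0,r)}|f|^pw\right)^{1/p}
\end{equation}
is finite. The function $\varphi$ will always be doubling and reverse doubling, in the sense of \eqref{phicond} below.

S.~Nakamura, Y.~Sawano, and H.~Tanaka found in \cite{NST20} the weights for which the Hardy-Littlewood maximal operator $M$ is bounded on the two most common families of these spaces, and they treated singular integrals under an additional integral condition. J.~Duoandikoetxea and M.~Rosenthal reduced the description for $M$ to a single condition in \cite{DR21}. They then proved in \cite{DR} that for $1<p<\infty$ the Riesz transforms are bounded on $\LM^p(\varphi,w)$ exactly when
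\begin{equation}\label{sicond}
\sup_B\frac{\|\chi_B\|_{\LM^p(\varphi,w)}\|M\chi_B\|_{\LM^p(\varphi,w)'}}{|B|}<\infty,
\end{equation}
where $B$ ranges over all balls and the prime denotes the K\"othe dual. They also proved that \eqref{sicond} suffices for every Calder\'on-Zygmund operator, and that both assertions persist for $p=1$ with weak-type bounds. This is the main theorem of \cite{DR}, and our purpose is to prove it in a simpler way.

The same paper contains fractional counterparts. Let $1/p-1/q=\alpha/n$, $X=\LM^p(\varphi^p,w^p)$ and $Y=\LM^q(\varphi^q,w^q)$. The fractional maximal operator $M_\alpha$ maps $X$ boundedly into $Y$ exactly when
\begin{equation}\label{condM}
\sup_B\frac{\|\chi_B\|_Y\|\chi_B\|_{X'}}{|B|^{1-\alpha/n}}<\infty,
\end{equation}
and the fractional integral $I_\alpha$ does so exactly when
\begin{equation}\label{condI}
\sup_B\frac{\|\chi_B\|_Y\|(M\chi_B)^{1-\alpha/n}\|_{X'}}{|B|^{1-\alpha/n}}<\infty.
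\end{equation}
We recover these two results as well, with their endpoints.

The sufficiency proof in \cite{DR} works on balls separated from the origin. The norm is reduced to such balls by a covering argument, and $w$ is known from \cite{DR21} to be a local $A_p$ weight. The operator is defined on each ball as a near part plus a far part, and the definitions are checked to be compatible. The near part is then estimated with the weighted theory of local singular integrals due to E.~Harboure, O.~Salinas, and B.~Viviani \cite{HSV19}. For $M$ and $\varphi(r)=r^\lambda$, A.~K.~Lerner \cite{L23} showed that dyadic $A_p$ weights can take the place of the local ones.

Our proof needs no local theory. We show that \eqref{sicond} implies
\begin{equation}\label{idea}
\|f\|_{\LM^p(\varphi,w)}^p\sim\sup_{R>0}\int_{\rn}|f(x)|^p\,
\frac{w(x)}{\varphi(|x|)}\min\left(\frac{|x|}R,\frac R{|x|}\right)^{\eta}dx
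\end{equation}
with $\eta>0$ so small that the weights on the right are ordinary $A_p$ weights, uniformly in $R$. (We use a dyadic form of \eqref{idea}, Proposition \ref{key}.) The weight $w$ itself need not be in $A_p$. The verification requires only H\"older's inequality and geometric series. After it, the operator is already defined on the Morrey space and its boundedness takes one line, with no splitting of $f$ and no kernel estimate. The only results we quote in the proof are the classical inequalities of Theorem \ref{classical}. In the necessity part, one choice of test functions replaces the partition into $2n+1$ regions used in \cite{DR}.

Several ideas come from earlier work. Morrey estimates were deduced from weighted Lebesgue estimates by F.~Chiarenza and M.~Frasca \cite{CF87}, with weights built from $M\chi_B$. Defining the operators through an embedding into a weighted Lebesgue space is the method of \cite{DR18}. The description of the norm by annuli is well known, and is a form of the reductions in \cite{NST20} and \cite[Propositions 2.1 and 2.3]{DR}. That a sequence which controls its partial sums grows geometrically is also standard; see \cite{N94} for a version used with Morrey spaces. What we add is that the exact condition \eqref{sicond} produces the global $A_p$ weights in \eqref{idea}.

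Sections \ref{secnec} and \ref{seccz} prove the main theorem, and Section \ref{secfrac} treats the fractional operators. In Section \ref{secap} we observe that for $p>1$ condition \eqref{sicond} amounts to $w(x)/\varphi(|x|)\in A_p$.

\subsection*{Notation}
\begin{itemize}
\item Balls are open. We write $c_B$ and $r_B$ for the center and radius of $B$, and $\lambda B=B(c_B,\lambda r_B)$.
\item For $k\in\Z$ we put $B_k=B(0,2^k)$ and $D_k=B_k\setminus B_{k-1}$.
\item The norms $\|\cdot\|_p$ and $\|\cdot\|_{L^p(E)}$ refer to Lebesgue measure, and $p'$ is the conjugate exponent of $p$.
\item Constants implicit in $\lesssim$ and $\sim$ may depend on $n$, the exponents, the operator and the constants in the hypotheses, but not on functions, balls or indices.
\end{itemize}

\section{Preliminaries}\label{secprel}

\subsection{The spaces}
As in \cite{DR}, the assumptions on $\varphi$ are that, for some $\delta>0$,
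\begin{equation}\label{phicond}
\varphi(2r)\lesssim\varphi(r)\quad\text{and}\quad \varphi(r)\lesssim (r/R)^\delta\varphi(R)\qquad(0<r\le R).
\end{equation}
They give $\sum_{j\le k}\varphi(2^j)\lesssim\varphi(2^k)\sim\varphi(r)$ for $2^{k-1}<r\le 2^k$.

To treat all the operators together we fix $0\le\alpha<n$ and exponents $1\le p\le q<\infty$ with $1/p-1/q=\alpha/n$. We set
\begin{equation*}
X=\LM^p(\varphi^p,w^p),\qquad Y=\LM^q(\varphi^q,w^q),
\end{equation*}
where $w\ge0$ and $w^q$ is a weight. Since \eqref{phicond} is preserved by positive powers, every space in \eqref{normdef} can be written as $X=Y$ with $\alpha=0$. Then \eqref{sicond} becomes \eqref{condI}.

The K\"othe dual $X'$ and the weak space $WY$ are given by
\begin{equation*}
\|g\|_{X'}=\sup_{\|f\|_X\le1}\int_{\rn}|fg|,\qquad
\|g\|_{WY}=\sup_{t>0}\,t\,\|\chi_{\{|g|>t\}}\|_Y.
\end{equation*}
Clearly $\|g\|_{WY}\le\|g\|_Y$. Condition \eqref{condI} implies \eqref{condM}, because $\chi_B\le M\chi_B$. We will use the elementary estimate
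\begin{equation}\label{mchi}
M\chi_B(y)\sim |B|\,(r_B+|y-c_B|)^{-n}.
\end{equation}

We absorb $\varphi$ into the weight by setting
\begin{equation}\label{defu}
u=w/\varphi(2^k)\quad\text{on }D_k,\qquad k\in\Z.
\end{equation}

\begin{lemma}\label{annuli}
We have
\begin{equation*}
\|f\|_X\sim\sup_k\|fu\|_{L^p(D_k)},\qquad \|f\|_Y\sim\sup_k\|fu\|_{L^q(D_k)}.
\end{equation*}
If $w>0$ almost everywhere, then $\|g\|_{X'}\sim\sum_k\|gu^{-1}\|_{L^{p'}(D_k)}$.
\end{lemma}

\begin{proof}
The choice $r=2^k$ in the norm gives $\|fu\|_{L^p(D_k)}\le\|f\|_X$. Conversely, for $2^{k-1}<r\le2^k$,
\begin{equation*}
\|fw\|_{L^p(B(0,r))}\le\sum_{j\le k}\varphi(2^j)\|fu\|_{L^p(D_j)}\lesssim\varphi(r)\sup_j\|fu\|_{L^p(D_j)}.
\end{equation*}
The same applies to $Y$. The formula for $X'$ follows from the duality of $L^p(D_k)$ and $L^{p'}(D_k)$, since $f$ can be chosen independently on each annulus.
\end{proof}

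\subsection{The classical weighted inequalities}
By a Calder\'on-Zygmund operator we mean a bounded linear operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for bounded compactly supported $f$ and almost every $x$ off the support of $f$. The kernel satisfies $|K(x,y)|\lesssim|x-y|^{-n}$ and the standard H\"older condition in each variable. The Riesz transform $R_j$ is the principal value operator with kernel $(x_j-y_j)|x-y|^{-n-1}$. The fractional operators are
\begin{equation*}
M_\alpha f(x)=\sup_{B\ni x}\frac1{|B|^{1-\alpha/n}}\int_B|f|,\qquad
I_\alpha f(x)=\int_{\rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy.
\end{equation*}

A function $v$, positive and finite almost everywhere, is in $A_{p,q}$ if
\begin{equation*}
[v]_{p,q}:=\sup_B\frac{\|v\|_{L^q(B)}\|v^{-1}\|_{L^{p'}(B)}}{|B|^{1-\alpha/n}}<\infty.
\end{equation*}
For $\alpha=0$ this says that $v^p\in A_p$.

\begin{theorem}\label{classical}
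Let $S$ be $M_\alpha$, or a Calder\'on-Zygmund operator if $\alpha=0$, or $I_\alpha$ if $\alpha>0$. If $[v]_{p,q}\le L$ and $fv\in L^p$, then
\begin{align*}
\|v\,Sf\|_q&\le C\|fv\|_p&&\text{if }p>1,\\
\sup_{t>0}\,t\,\|v\chi_{\{|Sf|>t\}}\|_q&\le C\|fv\|_1&&\text{if }p=1,
\end{align*}
with $C$ depending only on $S$, $n$, $p$ and $L$.
\end{theorem}

These are the theorems of B.~Muckenhoupt \cite{M72}, R.~Coifman and C.~Fefferman \cite{CF74}, and B.~Muckenhoupt and R.~Wheeden \cite{MW74}. See \cite[Chapter 7]{D01} for general Calder\'on-Zygmund operators and \cite{LMPT10} for the constants in the fractional case. As usual, a Calder\'on-Zygmund operator acts on $L^p(v^p)$ by continuous extension from the bounded compactly supported functions.

\section{Necessary condition for the Riesz transforms}\label{secnec}

In this section $\alpha=0$, so that $X=Y$. We test the Riesz transforms on the components of a vector field pointing to the center of the ball. The comparison with a translated ball is the usual one, as in \cite[Lemma 3.2]{DR}.

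\begin{theorem}\label{thmnec}
Suppose that $\|R_jf\|_{WX}\lesssim\|f\|_X$ for $1\le j\le n$ and all bounded compactly supported $f\in X$. Then \eqref{condI} holds.
\end{theorem}

\begin{proof}
Let $B=B(c,r)$. We claim that for $0\le f\in X$,
\begin{equation}\label{tail}
J_B(f)\,\|\chi_B\|_X\lesssim\|f\|_X,\quad\text{where}\quad J_B(f)=\int_{\rn\setminus 2B}\frac{f(y)}{|y-c|^n}\,dy.
\end{equation}
By monotone convergence we may take $f$ bounded and compactly supported. Put
\begin{equation*}
g_j(y)=\frac{c_j-y_j}{|c-y|}\,f(y)\,\chi_{\rn\setminus2B}(y).
\end{equation*}
For $x\in B$ and $y\notin2B$ we have $(x-y)\cdot(c-y)\ge|c-y|^2/2$ and $|x-y|\le2|c-y|$. Hence, on $B$,
\begin{equation*}
\sum_{j=1}^nR_jg_j(x)=\int_{\rn\setminus2B}\frac{(x-y)\cdot(c-y)}{|x-y|^{n+1}|c-y|}\,f(y)\,dy\ge2^{-n-2}J_B(f).
\end{equation*}
If $J_B(f)>0$, the $n$ sets $\{|R_jg_j|>2^{-n-3}J_B(f)/n\}$ therefore cover $B$. Since $|g_j|\le f$, the hypothesis gives \eqref{tail}.

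Let $B'=B(c',r)$ with $|c'-c|=4r$ and $|c'|\ge4r$. This ball stays away from the origin, so $\chi_{B'}\in X$. Taking $f=\chi_{B'}$ in \eqref{tail} we get $\|\chi_B\|_X\lesssim\|\chi_{B'}\|_X$. Every $y\in2B$ satisfies $2r<|y-c'|<6r$. Thus \eqref{mchi}, and \eqref{tail} for both balls, give
\begin{equation*}
\frac{\|\chi_B\|_X}{|B|}\int_{\rn}f\,M\chi_B\lesssim J_B(f)\|\chi_B\|_X+J_{B'}(f)\|\chi_{B'}\|_X\lesssim\|f\|_X,
\end{equation*}
which is \eqref{condI}.
\end{proof}

The proof applies unchanged to any Banach lattice of functions containing $\chi_B$ for every ball $B$, which is the generality of \cite[Theorem 3.1]{DR}.

\section{Sufficient condition for Calder\'on-Zygmund operators}\label{seccz}

We allow $0\le\alpha<n$ in the first two results, as this requires no extra work. Write
\begin{equation*}
N=n-\alpha,\qquad a_k=\|u\|_{L^q(D_k)},\qquad b_k=\|u^{-1}\|_{L^{p'}(D_k)}.
\end{equation*}
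We begin by testing the conditions on the balls $B_k$.

\begin{lemma}\label{growth}
Assume \eqref{condM}. Then $w>0$ almost everywhere, $a_kb_k\sim2^{kN}$, and there is $\eps>0$ such that
\begin{equation}\label{growb}
a_j\lesssim a_k,\qquad b_j\lesssim4^{-\eps(k-j)}b_k\qquad(j\le k).
\end{equation}
If \eqref{condI} holds, $\eps$ can be chosen so that also
\begin{equation}\label{growa}
a_j\lesssim4^{-\eps(k-j)}a_k\qquad(j\le k).
\end{equation}
\end{lemma}

\begin{proof}
If $w$ vanished on a set of positive measure, we would have $\|\chi_{B_k}\|_{X'}=\infty$ and $\|\chi_{B_k}\|_Y>0$ for large $k$, against \eqref{condM}. So $0<u<\infty$ almost everywhere, and $a_k,b_k>0$. Since $1/q+1/p'=N/n$, H\"older's inequality applied to $1=u\,u^{-1}$ gives
\begin{equation}\label{holder}
2^{kN}\sim|D_k|^{N/n}\le a_kb_k.
\end{equation}

Let $s_k=\sum_{j\le k}b_j$. By Lemma \ref{annuli}, condition \eqref{condM} for $B_k$, and \eqref{holder},
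\begin{equation*}
a_js_k\lesssim2^{kN}\lesssim a_kb_k\qquad(j\le k).
\end{equation*}
In particular all these numbers are finite. As $b_k\le s_k$, we read off that $a_kb_k\sim2^{kN}$, that $a_j\lesssim a_k$, and that $s_k\le Cb_k$ for some $C>1$. The last inequality means that
\begin{equation*}
s_{k-1}=s_k-b_k\le(1-1/C)s_k.
\end{equation*}
Hence $b_j\le s_j\le(1-1/C)^{k-j}\,Cb_k$, which is \eqref{growb} with $4^{-\eps}=1-1/C$.

Now assume \eqref{condI}, and let $t_k=\sum_{j\ge k}2^{-jN}b_j$. By \eqref{mchi}, $(M\chi_{B_k}/|B_k|)^{N/n}\sim2^{-jN}$ on $D_j$ for $j\ge k$. So Lemma \ref{annuli} and \eqref{condI} for $B_k$ give $a_kt_k\lesssim1$. With \eqref{holder},
\begin{equation*}
t_k\lesssim1/a_k\lesssim2^{-kN}b_k=t_k-t_{k+1}\le t_k.
\end{equation*}
Thus $t_k\sim1/a_k$ and, after enlarging $C$, $t_{k+1}\le(1-1/C)t_k$. Iteration gives \eqref{growa}.
\end{proof}

\begin{proposition}\label{key}
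Assume \eqref{condI} and let $\eps$ be as in Lemma \ref{growth}. For $m\in\Z$ define
\begin{equation*}
v_m=2^{-\eps|k-m|}\,u\quad\text{on }D_k,\qquad k\in\Z.
\end{equation*}
Then $\sup_m[v_m]_{p,q}<\infty$, and
\begin{equation}\label{supnorm}
\|f\|_X\sim\sup_m\|fv_m\|_p,\qquad\|f\|_Y\sim\sup_m\|fv_m\|_q.
\end{equation}
\end{proposition}

\begin{proof}
The equivalences follow from Lemma \ref{annuli}, because
\begin{equation*}
\|fu\|_{L^p(D_m)}\le\|fv_m\|_p\le\sum_k2^{-\eps|k-m|}\|fu\|_{L^p(D_k)},
\end{equation*}
and likewise with $q$.

Fix $m$ and write $v=v_m$ and $\rho_k=2^{-\eps|k-m|}$. Both $\rho_j/\rho_k$ and $\rho_k/\rho_j$ are at most $2^{\eps|k-j|}$, so \eqref{growa} and \eqref{growb} give
\begin{equation}\label{sums}
\|v\|_{L^q(B_k)}\le\sum_{j\le k}\rho_ja_j\lesssim\rho_ka_k,\qquad
\|v^{-1}\|_{L^{p'}(B_k)}\le\sum_{j\le k}\frac{b_j}{\rho_j}\lesssim\frac{b_k}{\rho_k}.
\end{equation}
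Let $B$ be a ball. If $|c_B|\le3r_B$, then $B\subset B_k$ for some $k$ with $2^k\le8r_B$, and by \eqref{sums},
\begin{equation*}
\|v\|_{L^q(B)}\|v^{-1}\|_{L^{p'}(B)}\lesssim a_kb_k\sim2^{kN}\lesssim|B|^{N/n}.
\end{equation*}
If $|c_B|>3r_B$, then $|x|<2|y|$ for all $x,y\in B$, so $B\subset D_k\cup D_{k+1}$ for some $k$. On $B$ we have $v\sim\rho_ku$, and the factor $\rho_k$ cancels:
\begin{equation*}
\|v\|_{L^q(B)}\|v^{-1}\|_{L^{p'}(B)}\sim\|u\|_{L^q(B)}\|u^{-1}\|_{L^{p'}(B)}.
\end{equation*}
As $B$ meets at most two annuli, Lemma \ref{annuli} bounds the right-hand side by a multiple of $\|\chi_B\|_Y\|\chi_B\|_{X'}$. By \eqref{condM} this is $\lesssim|B|^{N/n}$.
\end{proof}

Let now $\alpha=0$ and assume \eqref{condI}. By the proposition, $X\subset L^p(v_0^p)$ and $v_0^p\in A_p$. A Calder\'on-Zygmund operator is therefore defined on all of $X$ by restriction. Each quotient $v_m/v_0$ is bounded above and below, so all the weights $v_m$ give the same space and the same operator.

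\begin{theorem}\label{thmcz}
Let $\alpha=0$ and assume \eqref{condI}. Every Calder\'on-Zygmund operator $T$ is bounded on $X$ if $p>1$, and from $X$ to $WX$ if $p=1$.
\end{theorem}

\begin{proof}
For $p>1$, Proposition \ref{key} and Theorem \ref{classical} give
\begin{equation*}
\|Tf\|_X\sim\sup_m\|v_mTf\|_p\lesssim\sup_m\|fv_m\|_p\sim\|f\|_X.
\end{equation*}
For $p=1$ the same line holds with $t\chi_{\{|Tf|>t\}}$ in place of $Tf$, uniformly in $t>0$.
\end{proof}

Theorems \ref{thmnec} and \ref{thmcz} together are the main theorem of \cite{DR} (Theorem 4.1 and Corollary 4.2 there). In the notation of \eqref{normdef} it reads as follows.

\begin{corollary}\label{main}
For $1<p<\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $w$ satisfies \eqref{sicond};
\item[(ii)] every Calder\'on-Zygmund operator is bounded on $\LM^p(\varphi,w)$;
\item[(iii)] $R_1,\dots,R_n$ are bounded on $\LM^p(\varphi,w)$.
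\end{itemize}
For $p=1$ they are equivalent when the target space in \textup{(ii)} and \textup{(iii)} is $W\LM^1(\varphi,w)$.
\end{corollary}

\begin{remark}
Our operator coincides with the one in \cite{DR}. There it is defined on balls $B$ with $|c_B|=6r_B$ by
\begin{equation}\label{theirdef}
Tf(x)=T(f\chi_{2B})(x)+\int_{\rn\setminus2B}K(x,y)f(y)\,dy,\qquad x\in B,
\end{equation}
where the first term on the right uses the action of $T$ on $L^1$. For bounded compactly supported $f$, \eqref{theirdef} is the kernel representation. A general $f\in X$ lies in $L^p(v_0^p)$ and, by \eqref{condI}, in $L^1(M\chi_B)$. Its truncations $f\chi_{\{|f|\le l\}\cap B(0,l)}$ converge to it in both spaces as $l\to\infty$. The three terms of \eqref{theirdef} then converge in measure on $B$, so our $Tf$ satisfies \eqref{theirdef} almost everywhere on every ball.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thmcz} uses nothing about $T$ except its weighted bounds. Suppose that a pair of functions satisfies $\|g\|_{L^p(v)}\le C\|f\|_{L^p(v)}$ for all $v\in A_p$, with $C$ depending only on an upper bound for the $A_p$ constant of $v$. Then \eqref{sicond} implies $\|g\|_{\LM^p(\varphi,w)}\lesssim\|f\|_{\LM^p(\varphi,w)}$. So extrapolation is available under \eqref{sicond} itself, which is described in \cite{DR} as the limiting case of the hypothesis of \cite[Theorem 7.3]{DR21}.
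\end{remark}

\section{Necessary and sufficient conditions for fractional operators}\label{secfrac}

For $\alpha>0$ the next result is \cite[Theorem 6.2]{DR}. For $\alpha=0$ it is the characterization for $M$ in \cite{DR21}.

\begin{theorem}\label{thmfrac}
Let $Z=Y$ if $p>1$ and $Z=WY$ if $p=1$.

\textup{(a)} For $0\le\alpha<n$, $M_\alpha:X\to Z$ is bounded if and only if \eqref{condM} holds.

\textup{(b)} For $0<\alpha<n$, $I_\alpha:X\to Z$ is bounded if and only if \eqref{condI} holds.
\end{theorem}

\begin{proof}
\textit{Necessity.} This is the standard argument, also used in \cite{DR}. At every point of a ball $B$, by definition and by \eqref{mchi},
\begin{equation*}
M_\alpha f\ge|B|^{-N/n}\int_B|f|,\qquad I_\alpha|f|\gtrsim|B|^{-N/n}\int_{\rn}|f|\,(M\chi_B)^{N/n}.
\end{equation*}
If $g\ge t$ on $B$, then $t\|\chi_B\|_Y\le\|g\|_Z$. Apply this to the two lower bounds and take the supremum over $\|f\|_X\le1$.

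\textit{Sufficiency in} (b). By Proposition \ref{key} and Theorem \ref{classical},
\begin{equation*}
\|I_\alpha f\|_Y\sim\sup_m\|v_mI_\alpha f\|_q\lesssim\sup_m\|fv_m\|_p\sim\|f\|_X
\end{equation*}
for $p>1$. For $p=1$ replace $I_\alpha f$ by $t\chi_{\{|I_\alpha f|>t\}}$.

\textit{Sufficiency in} (a). Now only \eqref{growb} is available. Take $\rho_k=2^{\eps k}$ and $v=\rho_ku$ on $D_k$. For this choice \eqref{growb} suffices for \eqref{sums}. The part of the proof of Proposition \ref{key} after \eqref{sums} uses only \eqref{condM} and $\rho_{k+1}\sim\rho_k$, so $v\in A_{p,q}$.

Let $\|f\|_X\le1$, fix $k$, and put $f_k=f\chi_{B_{k+1}}$. Then
\begin{equation*}
\|f_kv\|_p\le\sum_{j\le k+1}\rho_j\|fu\|_{L^p(D_j)}\lesssim\rho_k.
\end{equation*}
A ball $B$ that meets $D_k$ and is not contained in $B_{k+1}$ has $2r_B>2^k$, whence $B_k\subset5B$. For such a ball \eqref{condM} gives
\begin{equation*}
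\frac1{|B|^{N/n}}\int_B|f|\lesssim\frac{\|\chi_{5B}\|_{X'}}{|5B|^{N/n}}\lesssim\frac1{\|\chi_{5B}\|_Y}\le\frac1{a_k}.
\end{equation*}
Therefore $M_\alpha f\le\max(M_\alpha f_k,\,C/a_k)$ on $D_k$. If $p>1$, Theorem \ref{classical} yields
\begin{equation*}
\|uM_\alpha f\|_{L^q(D_k)}\le\rho_k^{-1}\|vM_\alpha f_k\|_q+C\lesssim1.
\end{equation*}
If $p=1$, distinguishing $t\ge C/a_k$ from $t<C/a_k$, it yields
\begin{equation*}
t\|u\chi_{\{M_\alpha f>t\}}\|_{L^q(D_k)}\le\rho_k^{-1}\,t\|v\chi_{\{M_\alpha f_k>t\}}\|_q+C\lesssim1.
\end{equation*}
Take the supremum over $k$ and use Lemma \ref{annuli}.
\end{proof}

\section{Muckenhoupt weights and power weights}\label{secap}

For $p>1$ the proof lets us remove the K\"othe dual from the condition. Recall from \eqref{defu} that $u(x)\sim w(x)/\varphi(|x|)$.

\begin{corollary}\label{corap}
Let $p>1$. Then \eqref{condI} holds if and only if $u\in A_{p,q}$. In particular, the Riesz transforms are bounded on $\LM^p(\varphi,w)$ if and only if $w(x)/\varphi(|x|)$ is comparable to an $A_p$ weight.
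\end{corollary}

\begin{proof}
If \eqref{condI} holds, the estimate of $[v]_{p,q}$ in Proposition \ref{key} with $\rho_k=1$ shows that $u\in A_{p,q}$.

Conversely, let $u\in A_{p,q}$. Both $q$ and $p'$ are finite, and the condition on $B_k$ together with \eqref{holder} gives
\begin{equation*}
\Big(\sum_{j\le k}a_j^q\Big)^{1/q}\Big(\sum_{j\le k}b_j^{p'}\Big)^{1/p'}\lesssim2^{kN}\lesssim a_kb_k.
\end{equation*}
So $a_kb_k\sim2^{kN}$, and each sum is bounded by a multiple of its last term. The argument applied to $s_k$ in Lemma \ref{growth} gives \eqref{growb} and \eqref{growa} for some $\eps>0$. The proof of Proposition \ref{key} then goes through, since the inequality needed for $u$ on balls with $|c_B|>3r_B$ is now part of the hypothesis. As before, the Riesz transforms (if $\alpha=0$) or $I_\alpha$ (if $\alpha>0$) are bounded from $X$ to $Y$. The necessity proved in Theorems \ref{thmnec} and \ref{thmfrac} gives \eqref{condI}.

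The last assertion is the case $\alpha=0$, applied to $\varphi^{1/p}$ and $w^{1/p}$.
\end{proof}

For example, let $\varphi(r)=r^\lambda$ with $\lambda>0$, let $w(x)=|x|^\beta$, and let $p>1$. The Riesz transforms are bounded on $\LM^p(\varphi,w)$ exactly when $|x|^{\beta-\lambda}\in A_p$. This is the familiar range $\lambda-n<\beta<\lambda+n(p-1)$, which includes weights $w$ outside $A_p$.

Corollary \ref{corap}, unlike Corollary \ref{main}, does not extend to $p=1$. For $\beta=\lambda$ the quotient $w(x)/\varphi(|x|)=1$ is in $A_1$. But $\LM^1(\varphi,w)$ then contains $|x|^{-n}$, which is not locally integrable, and so \eqref{sicond} fails.

\end{document}
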